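# A short proof of the Hardy space and Fatou theorems for α-harmonic functions off a sphere or a hyperplane

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1<\alpha<2$, Luks described the Hardy spaces of $\alpha$-harmonic functions on the complement of a sphere or a hyperplane and proved a Fatou theorem for them. We give a short proof of these results, with exact norms, that uses no boundary Harnack principle, general Martin theory or Legendre functions. The main observation is that the fractional Laplacian of a nonnegative function that is $\alpha$-harmonic off the sphere contains no normal derivatives. The hitting distributions, Green functions and Martin kernels come out as by-products.

## 1. The theorem

Let $d\ge2$ and $1<\alpha<2$. Put $n=d-1$, $\beta=\alpha-1$ and $e=(0,\dots,0,1)$. Let $X$ be the isotropic $\alpha$-stable process in $\mathbb R^d$, and write
$$\tau_U=\inf\{t\ge0:X_t\notin U\},\qquad E_Uu(x)=\mathbb E^xu(X_{\tau_U}).$$
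A Borel function $u:\mathbb R^d\to\mathbb R$ is *$\alpha$-harmonic* on an open set $\Omega$ if $E_Uu=u$ for every open $U\Subset\Omega$.

We treat two sets $\Omega=\mathbb R^d\setminus\Sigma$ together.

* **Sphere.** Here $\Sigma=S=\{|x|=1\}$, $\Omega=\mathbb D$, $\rho(x)=(|x|^2-1)/2$ and $o=0$. The measure $\sigma$ is normalized surface measure, and $u_r(y)=u(ry)$ for $y\in S$, $0\le r\ne1$.
* **Hyperplane.** Here $\Sigma=L=\{x_d=0\}$, $\Omega=\mathbb H$, $\rho(x)=x_d$ and $o=e$. The measure $\sigma$ is Lebesgue measure on $L$, and $u_r(y)=u(y+re)$ for $y\in L$, $r\ne0$.

The analytic and probabilistic Hardy spaces, $h^p$ $(1\le p\le\infty)$ and $\mathcal H^p$ $(1\le p<\infty)$, consist of the $\alpha$-harmonic functions on $\Omega$ for which the respective norm is finite:
$$\|u\|_{h^p}=\sup_r\|u_r\|_{L^p(\sigma)},\qquad \|u\|_{\mathcal H^p}=\sup_{U\Subset\Omega}\big(E_U|u|^p(o)\big)^{1/p}.$$

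With $dA$ denoting surface area, define $P(x,z)$ for $x\in\Omega$, $z\in\Sigma$ by
$$P(x,z)\,\sigma(dz)=\gamma\,\frac{|\rho(x)|^\beta}{|x-z|^{n+\beta}}\,dA(z),\qquad \gamma=\frac{\Gamma((n+\beta)/2)}{\pi^{n/2}\,\Gamma(\beta/2)}.\tag{1}$$
Write $P[\mu]=\int P(\cdot,z)\mu(dz)$, $P[f]=P[f\sigma]$ and $\Phi=P[1]$. On $\mathbb H$ we have $\Phi=1$, by the choice of $\gamma$. On $\mathbb D$ we write $\Phi(x)=\phi(|x|)$ and set $\phi(1)=1$.

Let $\Psi=1-\Phi$ on $\mathbb D$ and $\Psi(x)=|x_d|^\beta$ on $\mathbb H$. Lemma 1 below shows that $\Psi>0$. Put
$$M(x,z)=\frac{P(x,z)}{P(o,z)},\qquad M(x,\infty)=\frac{\Psi(x)}{\Psi(o)},\qquad \omega=P(o,\cdot)\,\sigma+(1-\Phi(o))\,\delta_\infty .$$
For a finite signed measure $\nu$ on $\widehat\Sigma=\Sigma\cup\{\infty\}$, let $M[\nu]=\int M(\cdot,z)\nu(dz)$. Then
$$M[f\omega]=P[f]+f(\infty)(1-\Phi),\qquad M[\omega]=1 .$$

**Theorem** (Luks [9]).

**(A) Representation.** The map $\nu\mapsto M[\nu]$ is a bijection from the finite positive measures on $\widehat\Sigma$ onto the nonnegative $\alpha$-harmonic functions on $\Omega$.

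**(B) Probabilistic Hardy spaces.** The space $\mathcal H^1$ consists of the functions $M[\nu]$ with $\nu$ a finite signed measure, and the norm is the total variation $\|\nu\|$. For $1<p<\infty$, the space $\mathcal H^p$ consists of the functions $M[f\omega]$ with $f\in L^p(\omega)$, and the norm is $\|f\|_{L^p(\omega)}$.

**(C) Analytic Hardy spaces.** Let $1<p\le\infty$. Let $\mu$ range over the finite signed measures on $\Sigma$, $f$ over $L^p(\sigma)$, and $c$ over $\mathbb R$. The spaces are exactly the following:
$$\begin{array}{lll}
\text{space}&\text{elements}&\text{norm}\\ \hline
h^1(\mathbb D)&P[\mu]+c(1-\Phi)&\max(\|\mu\|,|c|)\\
h^p(\mathbb D)&P[f]+c(1-\Phi)&\max(\|f\|_p,|c|)\\
h^1(\mathbb H)&P[\mu]&\|\mu\|\\
h^p(\mathbb H)&P[f]&\|f\|_p
\end{array}$$
All representations in (B) and (C) are unique.

**(D) Fatou theorem.** Let $\nu=f\omega+\nu_s$ be the Lebesgue decomposition of a finite signed measure on $\widehat\Sigma$. For $\sigma$-almost every $y\in\Sigma$ and every $a>1$,
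$$M[\nu](x)\to f(y)\quad\text{as }x\to y\text{ with }|x-y|<a\operatorname{dist}(x,\Sigma).$$

**(E) Kernels.** The hitting distribution of $\Sigma$ from $x$ is $P(x,z)\sigma(dz)$, and $M$ is the Martin kernel of $\Omega$. With $k$ the Riesz kernel, the Green function is
$$G(x,y)=k(x-y)\Big[1-\phi\Big(\sqrt{1+4\rho(x)\rho(y)/|x-y|^2}\Big)\Big].$$

In particular, for $p<\infty$ we have $h^p(\mathbb D)=\mathcal H^p(\mathbb D)$ and $h^p(\mathbb H)\subsetneq\mathcal H^p(\mathbb H)$. Also, every nonnegative $\alpha$-harmonic function on $\Omega$ has nontangential limits almost everywhere.

## 2. Previous work and what is new

In the numbering of the arXiv version of [9]:

* (A) is Propositions 3.2 and 4.3;
* (B) is Theorems 3.15 and 4.10;
* (C) is Theorems 3.6, 3.10 and 4.17;
* (D) is Theorems 3.11 and 4.18;
* (E) contains Propositions 3.1, 4.1 and 4.2.

The hitting distribution and Green function for the sphere are due to Port [11]; see also Kyprianou [7]. We do not discuss the separate results of [9] on relativistic processes.

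The proof in [9] is the only proof of the full theorem that I know. It starts from Port's formulas and computes the Martin kernel by expanding a Legendre function. It then obtains (A) from the general representation theorem of Bogdan, Kulczycki and Kwaśnicki [2], which rests on their uniform boundary Harnack principle. The hitting distribution of $L$ is derived from Bessel–Brownian diffusions [4]. The Hardy spaces are then treated separately in the two geometries.

The statements above are therefore known, and the contribution of this paper is the proof. It uses none of those inputs and makes four simplifications.

1. Part (A) is proved directly. Riesz's formula for a ball and a cutoff show that a nonnegative $\alpha$-harmonic function on $\mathbb D$ is a constant plus a single layer potential. Testing against the Poisson kernel gives the representation.
2. The link between $h^p$ and $\mathcal H^p$ is one application of Tonelli's theorem on the symmetry group. This replaces Lemmas 3.7, 3.8, 4.12, 4.13, 4.15 and 4.16 of [9].
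3. All $L^p$ statements follow because $M$ preserves order. No $L^p$ convergence theory for Poisson integrals is needed.
4. One change of variables gives both the identity needed in (A) and the two Green functions.

Several of the ideas are classical. Evaluating potentials by inversion goes back to Kelvin and Riesz [12]. Studying a distribution carried by the singular set is the usual route to Bôcher-type theorems (see [8]), and fractional single layer potentials were studied by Chang [6]. Least harmonic majorants are a standard tool for Hardy spaces, used in this setting in [9, 10]. Our proof of (D) is the classical Lebesgue point argument.

## 3. Standard tools

Let $\Lambda=(-\Delta)^{\alpha/2}$, so that for $\psi\in C_c^\infty$
$$\Lambda\psi(x)=c_{d,\alpha}\int\frac{2\psi(x)-\psi(x+\xi)-\psi(x-\xi)}{|\xi|^{d+\alpha}}\,d\xi .\tag{2}$$
If $\int|u|(1+|x|)^{-d-\alpha}dx<\infty$, then $\Lambda u$ denotes the distribution $\psi\mapsto\int u\,\Lambda\psi$. Besides real analysis and basic properties of $X$, we use four facts.

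**(F1)** [1, Theorem 3.9]. A function $u$ is $\alpha$-harmonic on a nonempty open set $U$ if and only if it satisfies the integrability condition above, is continuous on $U$, and has $\Lambda u=0$ on $U$ as a distribution. Hence values on $\Sigma$ are irrelevant. We set them to $0$ unless stated otherwise.

**(F2)** [5]. The Riesz kernel $k(x)=\mathcal A_{d,\alpha}|x|^{\alpha-d}$, with the usual positive constant, satisfies $\Lambda k=\delta_0$. In dimension one, $\Lambda|t|^\beta$ is a multiple of $\delta_0$. On functions of one coordinate, $\Lambda$ acts as the one-dimensional operator. So $\operatorname{dist}(\cdot,\Pi)^\beta$ is $\alpha$-harmonic off any hyperplane $\Pi$.

**(F3)** Riesz's formula [12, 5]. For $|x|<r$,
$$E_{B(0,r)}u(x)=C_{d,\alpha}\int_{|y|>r}\Big(\frac{r^2-|x|^2}{|y|^2-r^2}\Big)^{\alpha/2}\frac{u(y)}{|x-y|^d}\,dy .$$

**(F4)** [12; 3, Lemma 7]. Similarities preserve $\alpha$-harmonicity. If $u$ is $\alpha$-harmonic on $U$, then $|x|^{\alpha-d}u(x/|x|^2)$ is $\alpha$-harmonic on $\{x\neq0:x/|x|^2\in U\}$.

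Fact (F3) has two familiar consequences.

*Liouville's theorem.* A function that is bounded below and $\alpha$-harmonic on $\mathbb R^d$ is constant. Indeed, the ratio of the kernels in (F3) at $x$ and at $0$ tends uniformly to $1$ as $r\to\infty$.

*The interior Harnack inequality.* For $x,y\in U$, there is $C=C(x,y,U)$ such that $v(y)\le Cv(x)$ whenever $v\ge0$ is $\alpha$-harmonic on $U$. Indeed, (F3) around $y$ makes $v$ comparable to $v(y)$ on a small ball. Then (F3) around $x\neq y$ bounds the integral of $v$ over that ball by a multiple of $v(x)$.

## 4. One inversion

For $y,z\in S$ and $r>0$ we have
$$|ry-z|^2=(1-r)^2+r|y-z|^2\ge r|y-z|^2.\tag{3}$$
In particular, $P(ry,z)=P(rz,y)$. Since $d-\alpha<n$, dominated convergence also gives
$$\theta(r):=\int_S|k(ry-z)-k(y-z)|\,\sigma(dy)\longrightarrow0\qquad(r\to1).\tag{4}$$
By rotation invariance, $\theta(r)$ does not depend on $z\in S$.

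**Lemma 1.**

(i) For $y\in\Sigma$, the function $P(\cdot,y)$ is $\alpha$-harmonic on $\Omega$.

(ii) For $x\in\Omega$ and $y\in\mathbb R^d\setminus\{x\}$,
$$\int_\Sigma P(x,z)k(z-y)\,\sigma(dz)=k(x-y)\,\phi\Big(\sqrt{1+4\rho(x)\rho(y)/|x-y|^2}\Big).\tag{5}$$
In particular, the integral equals $k(x-y)$ when $y\in\Sigma$.

(iii) The function $\phi$ is continuous and tends to $0$ at infinity. Moreover, $0<\phi(r)<1$ for $r\ne1$.

(iv) For $f\in C_c(\Sigma)$, the function $P[f]$, extended by $f$ on $\Sigma$, belongs to $C_0(\mathbb R^d)$.

*Proof.* Fix $y$ and write $\rho(y+w)=a+b\cdot w+q|w|^2$. In both geometries $a=\rho(y)$ and $|b|^2-4aq=1$. Put
$$x^*=\frac{x-y}{|x-y|^2},\qquad \rho^*(w)=q+b\cdot w+a|w|^2,\qquad\Sigma^*=\{\rho^*=0\}.$$
Then
$$\rho^*(x^*)=\frac{\rho(x)}{|x-y|^2},\qquad |x^*-z^*|=\frac{|x-z|}{|x-y||z-y|},\qquad dA(z^*)=\frac{dA(z)}{|z-y|^{2n}}.$$
Since $d-\alpha=n-\beta$, the left side of (5) therefore equals $k(x-y)\,m$, where
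$$m=\gamma\int_{\Sigma^*}\frac{|\rho^*(x^*)|^\beta}{|x^*-w|^{n+\beta}}\,dA(w).$$

Suppose $a=0$. Then $\Sigma^*$ is a hyperplane and $|\rho^*|$ is the distance to it, so $m=1$. Also, $P(x,y)$ is a constant multiple of $|x-y|^{\alpha-d}|\rho^*(x^*)|^\beta$. Thus (i) follows from (F2) and (F4).

Suppose $a\ne0$. Then $2a\rho^*(w)=(|2aw+b|^2-1)/2$. So the similarity $w\mapsto2aw+b$ maps $\Sigma^*$ onto $S$ and gives $m=\phi(|2ax^*+b|)$. As $|2ax^*+b|^2=1+4a\rho^*(x^*)$, this proves (ii).

For (iii), let $V(x)=\int_Sk(x-y)\sigma(dy)$, which is a radial function. Integrating (5) over $y\in S$ gives $\Phi(x)=V(x)/V(e)$. So $\phi$ is positive, vanishes at infinity, and is continuous, also at $1$ by (3) and (4). By (i), $\Phi$ is $\alpha$-harmonic on $\mathbb D$. If $\phi(|x|)$ attained its maximum at a point of $\mathbb D$, then (F3) would force it to equal that maximum near infinity. This is impossible, so $\phi(r)<\phi(1)=1$ for $r\ne1$.

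For (iv), let $x\to y\in\Sigma$. The total mass of $P(x,\cdot)\sigma$ tends to $1$, and its mass outside any fixed neighbourhood of $y$ is $O(|\rho(x)|^\beta)$. Hence $P[f](x)\to f(y)$. Decay at infinity is clear from (1). ∎

## 5. Proof of (A)

By Lemma 1 and (F2), each $M(\cdot,z)$ is positive and $\alpha$-harmonic on $\Omega$. Each $M(x,\cdot)$ is bounded. By Tonelli's theorem, $M[\nu]$ is $\alpha$-harmonic for every finite positive $\nu$. It remains to show that each nonnegative $\alpha$-harmonic $u$ has exactly one representing measure.

### The sphere

Since $P(0,\cdot)$ is constant, we must show that $u=P[\mu]+c(1-\Phi)$ for a unique finite measure $\mu\ge0$ and a unique $c\ge0$. By (F1), the distribution $T=\Lambda u$ is supported in $S$. It therefore acts on all functions that are smooth near $S$.

**Step 1: $T(\psi)=0$ whenever $\psi$ vanishes on $S$.**

Let $\delta(x)=\big||x|-1\big|$. Apply (F3) at $x=0$ with $r=1-s$, where $0<s\le\frac12$. On the shell $\{\delta<s\}$ the kernel is at least a constant times $s^{-\alpha/2}$. As $u\ge0$,
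$$\int_{\delta<s}u\le Cu(0)\,s^{\alpha/2}.$$
Since $\alpha-1<\alpha/2$, summing over dyadic shells gives
$$\int_{|x|<2}u\,\delta^{1-\alpha}\,dx<\infty.\tag{6}$$

Choose $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For small $\varepsilon$, put $\psi_\varepsilon=\psi\cdot\chi((|x|-1)/\varepsilon)$. Then
$$T(\psi)=T(\psi_\varepsilon)=\int u\,\Lambda\psi_\varepsilon.$$
Because $\psi=0$ on $S$, we have $|\psi_\varepsilon|\le C\varepsilon$ and $|D^2\psi_\varepsilon|\le C/\varepsilon$. Splitting (2) at $|\xi|=\varepsilon$ gives $|\Lambda\psi_\varepsilon|\le C\varepsilon^{1-\alpha}$. If $\delta(x)\ge2\varepsilon$, only $|\xi|\ge\delta(x)/2$ contributes to (2), which gives the bound $C\varepsilon\,\delta(x)^{-\alpha}$. Together these yield
$$|\Lambda\psi_\varepsilon|\le\frac{C\varepsilon}{(\varepsilon+\delta)^{\alpha}}\le C\delta^{1-\alpha}.$$
For $|x|\ge2$ we also have $|\Lambda\psi_\varepsilon(x)|\le C\varepsilon|x|^{-d-\alpha}$. By (6) and dominated convergence, $\int u\,\Lambda\psi_\varepsilon\to0$ as $\varepsilon\to0$. This proves the claim.

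Thus $T(\psi)$ depends only on $\psi|_S$. Extending $f\in C^\infty(S)$ as $f(x/|x|)$, we may regard $T$ as a continuous functional on $C^\infty(S)$.

**Step 2: there is $c\ge0$ such that**
$$u(x)=c+T\big(k(x-\cdot)\big),\qquad x\in\mathbb D.\tag{7}$$

Let $\eta\in C_c^\infty$ be a nonnegative mollifier. Then $\Lambda(u*\eta)=T*\eta\in C_c^\infty$, and $k*(T*\eta)$ is bounded. So $u*\eta-k*T*\eta$ is bounded below, and it is $\alpha$-harmonic on $\mathbb R^d$ by (F1) and (F2). By Liouville's theorem it is constant.

Both $u$ and $k*T$ are continuous on $\mathbb D$. Letting $\eta\to\delta_0$, we find that $u-k*T$ is a constant $c$ on $\mathbb D$. Finally, $k*T\to0$ at infinity, so $c\ge0$.

**Step 3: existence.**

For $f\in C^\infty(S)$ and $r>0$, put
$$K_rf(z)=\int_Sk(ry-z)f(y)\,\sigma(dy),\qquad z\in S.$$
By (4), $\|K_rf-K_1f\|_\infty\le\theta(r)\|f\|_\infty$. The operators $K_r$ commute with rotations, and hence with the vector fields $z_i\partial_j-z_j\partial_i$. These fields span the tangent spaces of $S$. Applying the same estimate to derivatives of $f$, we see that $K_rf\to K_1f$ in $C^\infty(S)$ as $r\to1$. So (7) gives
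$$\int_S(u_r-c)f\,d\sigma=T(K_rf)\longrightarrow T(K_1f).$$

Fix $x\in\mathbb D$ and take $f=P(x,\cdot)$. By (5), $K_1f=k(x-\cdot)$ on $S$. By Step 1 and (7), $T(K_1f)=u(x)-c$. We have proved
$$u(x)=c\,(1-\Phi(x))+\lim_{r\to1}P[u_r](x).$$
At $x=0$, this shows that the positive measures $u_r\sigma$ have bounded mass as $r\to1$. Any weak* limit point $\mu$ then satisfies $u=P[\mu]+c(1-\Phi)$.

**Uniqueness.** If $u=P[\mu]+c(1-\Phi)$, then $c=\lim_{x\to\infty}u(x)$. For $f\in C(S)$, the symmetry $P(ry,z)=P(rz,y)$ and Lemma 1 give
$$\int fu_r\,d\sigma=\int P[f]_r\,d\mu+c(1-\phi(r))\int f\,d\sigma\longrightarrow\int f\,d\mu\qquad(r\to1).$$
So $u$ determines $\mu$.

### The hyperplane

Put
$$j(x)=\frac2{|x+e|^{2}},\qquad Jx=-e+j(x)(x+e),\qquad \mathcal Ku=j^{(d-\alpha)/2}\,(u\circ J).$$
Both $J$ and $\mathcal K$ are involutions, and
$$1-|Jx|^2=2j(x)x_d,\qquad |Jx-Jz|^2=j(x)j(z)|x-z|^2,\qquad |Jx+e|^2=2j(x).$$
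Thus $J$ exchanges $\mathbb H\setminus\{-e\}$ with $\mathbb D$, and $L\cup\{\infty\}$ with $S$. Substituting these identities into $M_{\mathbb D}(x,z)=\big|1-|x|^2\big|^\beta|x-z|^{-n-\beta}$ gives
$$\mathcal K\big(M_{\mathbb D}(\cdot,Jz)\big)=2^{(\alpha-d)/2}M_{\mathbb H}(\cdot,z),\qquad z\in L\cup\{\infty\}.\tag{8}$$

Let $u\ge0$ be $\alpha$-harmonic on $\mathbb H$. By (F4), $\mathcal Ku$ is $\alpha$-harmonic on $\mathbb D$. It vanishes at infinity, because $u$ is continuous at $-e$. Hence $\mathcal Ku=M_{\mathbb D}[\lambda]$ for a unique finite positive measure $\lambda$ on $S$.

By (8), and by continuity at $-e$, we get $u=M_{\mathbb H}[\nu]$, where $\nu$ is the image of $2^{(\alpha-d)/2}\lambda$ under $J$. The correspondence is reversible, so $\nu$ is unique. This proves (A). ∎

## 6. Proof of (B) and (C)

Part (A) implies that, for finite signed measures,
$$M[\nu]\ge0\iff\nu\ge0.\tag{9}$$
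Indeed, if $M[\nu]\ge0$, then $M[\nu]=M[\lambda]$ for some $\lambda\ge0$. So $M[\nu^+]=M[\lambda+\nu^-]$, and hence $\nu=\lambda$. In particular, $M$ is injective on signed measures, which gives all the uniqueness statements.

**Lemma 2.** Let $u$ be $\alpha$-harmonic on $\Omega$, let $1\le p<\infty$, and put $F=\sup_{U\Subset\Omega}E_U|u|^p$. Then $u\in\mathcal H^p$ if and only if $|u|^p$ has an $\alpha$-harmonic majorant. In that case $F$ is the least such majorant; otherwise $F\equiv\infty$ on $\Omega$. In both cases,
$$\|u\|_{\mathcal H^p}^p=F(o),\qquad\|u\|_{h^p}^p=\|F\|_{h^1}.$$

*Proof.* Write $w=|u|^p$. For $U\subset V\Subset\Omega$, Jensen's inequality gives $w\le E_Vw$. The strong Markov property then gives
$$E_Uw\le E_UE_Vw=E_Vw.$$
So $E_{U_i}w\uparrow F$ for *every* increasing exhaustion of $\Omega$ by open sets $U_i\Subset\Omega$. By monotone convergence, $E_UF=F\ge w$.

Apply Harnack's inequality to $E_{U_i}\min(w,N)$, and let $N\to\infty$ and then $i\to\infty$. This shows that $F$ is finite either everywhere or nowhere on $\Omega$. Any $\alpha$-harmonic $v\ge w$ satisfies $v=E_Uv\ge E_Uw$, so $v\ge F$. This proves everything except the last identity.

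Let $\mathcal G$ be the rotation group with Haar probability measure in the case of the sphere. In the case of the hyperplane, let it be the group of translations along $L$ with Lebesgue measure. Since $w=0$ on $\Sigma$,
$$\|u\|_{h^p}^p=\sup_{x\in\mathbb R^d}\int_{\mathcal G}w(gx)\,dg.$$
For each $g\in\mathcal G$, the sets $gU_i$ also exhaust $\Omega$. By invariance of $X$, it follows that $F(gx)=\lim_i\mathbb E^xw(gX_{\tau_{U_i}})$, and the limit is increasing. Therefore
$$\int_{\mathcal G}F(gx)\,dg=\lim_i\mathbb E^x\int_{\mathcal G}w(gX_{\tau_{U_i}})\,dg\le\|u\|_{h^p}^p .$$
Thus $\|F\|_{h^1}\le\|u\|^p_{h^p}$. The reverse inequality holds because $F\ge w$. ∎

**Proof of (B).** If $u\in\mathcal H^p$, then $|u|\le1+F$. So $u$ is a difference of nonnegative $\alpha$-harmonic functions, and $u=M[\nu]$ by (A).

Now let $u=M[\nu]$, where $\nu$ is any finite signed measure. We determine all majorants $M[\lambda]$, $\lambda\ge0$, of $|u|^p$. Write $|s|^p$ as the supremum of a countable family of affine functions $as+b$. For $p=1$ use $\pm s$, and for $p>1$ use the tangents of rational slope. Since $M[\omega]=1$, (9) gives
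$$M[\lambda]\ge|u|^p\iff\lambda\ge a\nu+b\omega\ \text{ for every }(a,b)\text{ in the family}.$$

For $p=1$, this condition says $\lambda\ge|\nu|$.

For $p>1$, it gives $\lambda(B)\ge a\nu(B)$ for every $\omega$-null set $B$ and every rational $a$. This forces $\nu(B)=0$, so $\nu=f\omega$ for some $f$. Comparing densities, we see that the condition then says exactly $\lambda\ge|f|^p\omega$.

So a majorant always exists for $p=1$. For $p>1$, one exists precisely when $\nu=f\omega$ with $f\in L^p(\omega)$. The least majorant is
$$F=M[|\nu|]\quad(p=1),\qquad F=M[|f|^p\omega]\quad(p>1).\tag{10}$$
Evaluating at $o$, where $M(o,\cdot)=1$, gives the norms. ∎

**Proof of (C).** First let $p<\infty$. By Lemma 2, $h^p\subset\mathcal H^p$. The functions listed in (C) also lie in $\mathcal H^p$, by (B) and the boundedness of $P(o,\cdot)$. So it suffices to compute $\|u\|_{h^p}^p=\|F\|_{h^1}$ for $u\in\mathcal H^p$.

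In terms of $P$, formula (10) reads
$$\begin{aligned}
p=1:&\quad u=P[\mu]+c\Psi,&F&=P[|\mu|]+|c|\Psi,\\
p>1:&\quad u=P[f]+c\Psi,&F&=P[|f|^p]+|c|^p\Psi.
\end{aligned}$$
Here $\mu=\nu|_\Sigma/P(o,\cdot)$ is locally finite, and in the second line $c=0$ on $\mathbb H$.

For a positive measure $\lambda$ on $\Sigma$ and $b\ge0$, Tonelli's theorem and the symmetry of the kernel give
$$\int_\Sigma\big(P[\lambda]+b\Psi\big)_r\,d\sigma=
\begin{cases}\phi(r)\,\lambda(S)+(1-\phi(r))\,b&\text{on }\mathbb D,\\
\lambda(L)&\text{on }\mathbb H,\text{ if }b=0,\\
\infty&\text{on }\mathbb H,\text{ if }b>0.\end{cases}$$
By Lemma 1(iii), the supremum of the first expression over $r$ is $\max(\lambda(S),b)$. Applying this to $F$ proves (C) for $p<\infty$.

Now let $p=\infty$. By (A) and (9), $|u|\le N$ holds if and only if $u=M[\nu]$ with $-N\omega\le\nu\le N\omega$. So $h^\infty$ consists of the functions $M[f\omega]$ with $f\in L^\infty(\omega)$, and the norm is $\|f\|_{L^\infty(\omega)}$. This is the assertion, since $\omega$ is equivalent to $\sigma$ on $\Sigma$ and has an atom at $\infty$ exactly when $\Omega=\mathbb D$. ∎

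## 7. Proof of (D)

By Lebesgue's differentiation theorem, for $\sigma$-almost every $y\in\Sigma$ the measure $\lambda=|\nu-f(y)\omega|$ satisfies $\lambda(B(y,r))/r^n\to0$ as $r\to0$. Fix such a $y$. Since $M[\omega]=1$,
$$|M[\nu]-f(y)|\le M[\lambda].$$

Given $\varepsilon>0$, choose $r_0\le1$ so that the restriction $\lambda_0$ of $\lambda$ to $B(y,r_0)$ satisfies $\lambda_0(B(y,r))\le\varepsilon r^n$ for all $r>0$. As $x\to y$, we have $M(x,z)\to0$ uniformly for $z\in\widehat\Sigma\setminus B(y,r_0)$. Hence $M[\lambda-\lambda_0](x)\to0$.

Suppose that $t=|x-y|\le1$ and $t<a\operatorname{dist}(x,\Sigma)$. Then $|\rho(x)|\le2t$, and $t+|y-z|\le(2a+1)|x-z|$ for all $z\in\Sigma$. So, with $C$ independent of $\varepsilon$ and $x$,
$$M[\lambda_0](x)\le C\int\frac{t^\beta\,\lambda_0(dz)}{(t+|y-z|)^{n+\beta}}
=C(n+\beta)\int_0^\infty\frac{t^\beta\,\lambda_0(B(y,r))}{(t+r)^{n+\beta+1}}\,dr\le\frac{C(n+\beta)}{\beta}\,\varepsilon .$$
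Since $\varepsilon$ was arbitrary, (D) follows. ∎

## 8. Proof of (E)

Nothing above depends on this section.

**Hitting distribution and Green function.** Let $U_i\Subset\Omega$ be an increasing exhaustion, and put $\tau=\lim\tau_{U_i}\le\tau_\Omega$. On $\{\tau<\infty\}$, quasi-left-continuity gives $X_{\tau_{U_i}}\to X_\tau$ almost surely. This limit lies in no $U_i$, so $\tau=\tau_\Omega$. On $\{\tau=\infty\}$, transience gives $|X_{\tau_{U_i}}|\to\infty$.

For $f\in C_c(\Sigma)$, let $v\in C_0(\mathbb R^d)$ be the extension of $P[f]$ from Lemma 1(iv). Letting $i\to\infty$ in $v=E_{U_i}v$ gives
$$P[f](x)=\mathbb E^x[f(X_{\tau_\Omega});\tau_\Omega<\infty].$$
This identifies the hitting distribution, and shows that $\Phi$ is the hitting probability. By definition,
$$G(x,y)=k(x-y)-\mathbb E^x[k(X_{\tau_\Omega}-y);\tau_\Omega<\infty],$$
so the formula for $G$ is (5).

**Martin kernel.** Use (5) for the sphere with $x=re$ and $y=-e$. Multiplying by $2^{d-\alpha}/\mathcal A_{d,\alpha}$ and subtracting $\phi(r)$ gives
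$$\Big(\frac2{1+r}\Big)^{d-\alpha}-\phi(r)=\int_SP(re,z)\Big[\Big(\frac2{|z+e|}\Big)^{d-\alpha}-1\Big]\sigma(dz).$$
Since $|z+e|^2=4-|z-e|^2$, the bracket is positive for $z\ne e$ and is $O(|z-e|^2)$ near $e$. It is also integrable.

Divide by $|r^2-1|^\beta$ and let $r\to1$. By (3) and dominated convergence, the right side tends to some $\kappa\in(0,\infty)$. As $(2/(1+r))^{d-\alpha}=1+O(|r-1|)$ and $\beta<1$, we get
$$1-\phi(r)\sim\kappa\,|r^2-1|^\beta\qquad(r\to1).$$
Consequently
$$G(x,y)\sim4^\beta\kappa\,\mathcal A_{d,\alpha}\,\frac{|\rho(x)\rho(y)|^\beta}{|x-y|^{n+\beta}}$$
as $y\to z\in\Sigma$, and also as $y\to\infty$ in $\mathbb H$. As $y\to\infty$ in $\mathbb D$, the formula for $G$ gives $G(x,y)\sim k(y)(1-\phi(|x|))$. In every case,
$$\lim_{\Omega\ni y\to z}\frac{G(x,y)}{G(o,y)}=M(x,z),\qquad z\in\widehat\Sigma.$$
This completes the proof of the theorem. ∎

## References

1. K. Bogdan, T. Byczkowski, *Potential theory for the α-stable Schrödinger operator on bounded Lipschitz domains*, Studia Math. 133 (1999), 53–92.
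2. K. Bogdan, T. Kulczycki, M. Kwaśnicki, *Estimates and structure of α-harmonic functions*, Probab. Theory Related Fields 140 (2008), 345–381.
3. K. Bogdan, T. Żak, *On Kelvin transformation*, J. Theoret. Probab. 19 (2006), 89–120.
4. T. Byczkowski, J. Małecki, M. Ryznar, *Hitting half-spaces by Bessel–Brownian diffusions*, Potential Anal. 33 (2010), 47–83.
5. C. Bucur, *Some observations on the Green function for the ball in the fractional Laplace framework*, Commun. Pure Appl. Anal. 15 (2016), 657–699; arXiv:1502.06468.
6. T. Chang, *Boundary integral operator for the fractional Laplace equation in a bounded Lipschitz domain*, arXiv:1107.1003.
7. A. E. Kyprianou, *Stable processes, self-similarity and the unit ball*, arXiv:1707.04343.
8. C. Li, C. Liu, Z. Wu, H. Xu, *Singular solutions of linear problems with fractional Laplacian*, arXiv:1801.08232.
9. T. Luks, *Boundary behavior of α-harmonic functions on the complement of the sphere and hyperplane*, Potential Anal. 39 (2013), 29–67; arXiv:1112.0129.
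10. K. Michalik, M. Ryznar, *Hardy spaces for α-harmonic functions in regular domains*, Math. Z. 265 (2010), 173–186.
11. S. C. Port, *The first hitting distribution of a sphere for symmetric stable processes*, Trans. Amer. Math. Soc. 135 (1969), 115–125.
12. M. Riesz, *Intégrales de Riemann–Liouville et potentiels*, Acta Sci. Math. (Szeged) 9 (1938), 1–42.
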